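\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\alph{enumi})}

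\begin{document}

\title[Rational Fourier--Mukai partners]{Rational Fourier--Mukai partners of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth cubic fourfold whose algebraic lattice has rank at least $14$ has a rational Fourier--Mukai partner. The same holds from rank $5$ on under two congruence conditions, which are satisfied on a dense subset of the moduli space. The proof joins the cubic to a degenerate one by a chain of Kneser neighbours and shows that the last smooth cubic before the first degeneration is rational. We also prove Kuznetsov's rationality conjecture up to Fourier--Mukai equivalence for cubics of algebraic rank at least $7$ and large discriminant whose intersection form has rank at least $4$ modulo every odd prime.
\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

Let $X\subset\bP^5$ be a smooth complex cubic fourfold, with algebraic lattice $A(X)=H^{2,2}(X)\cap H^4(X,\bZ)$ and Kuznetsov component
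\[
\Ku(X)=\langle\calO_X,\calO_X(1),\calO_X(2)\rangle^\perp\subset D^b(X).
\]
Two conjectures have guided the use of this category in birational geometry. Kuznetsov predicted that $X$ is rational exactly when $\Ku(X)\simeq D^b(S)$ for a $K3$ surface $S$, in which case $X$ is said to have an associated $K3$ surface \cite{Kuz10}. Huybrechts predicted that Fourier--Mukai partners, that is, smooth cubics with equivalent Kuznetsov components, are birational \cite{Huy25}.

The necessity of Kuznetsov's condition was recently proved by Gu\'er\'e \cite{Gue26}, using the theory of atoms of \cite{KKPY25}. The condition is not sufficient: by \cite{OAI26}, the very general member of a Hassett divisor $\calC_d$ of large admissible discriminant is irrational. These counterexamples have $\rank A(X)=2$. It remains to find out which $K3$ categories do come from rational cubics.

\begin{question}\label{q:main}
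Which smooth cubic fourfolds have a rational Fourier--Mukai partner?
\end{question}

Rationality is known on $\calC_{14}$, $\calC_{26}$, $\calC_{38}$ and $\calC_{42}$ \cite{BD85,RS19,RS23}, and on countably many divisors inside each of $\calC_8$, $\calC_{18}$, $\calC_{20}$ and $\calC_{24}$ \cite{Has99,AHTV19,FL23,Has24}. Singh has proved Kuznetsov's conjecture on $\calC_8$ \cite{Sin26}. All of these examples lie on finitely many Hassett divisors.

B\"ohning, von Bothmer and Marquand \cite{BBM25} gave an algorithm for counting the partners of a given cubic. They find, for example, that a general cubic in one family with a symplectic automorphism of order $3$ has $623$ nontrivial partners, all rational. Their work also shows where the difficulty in Question \ref{q:main} lies. Lattice theory only produces \emph{virtual} partners. A virtual partner containing a root is not the cohomology of a smooth cubic, and in their examples most of the candidate lattices contain roots. So it is not enough to find a virtual partner on $\calC_{14}$, say.

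In this paper we use the virtual partners with roots to produce smooth rational ones. Our main result is the following.

\begin{theorem}\label{t:rank}
Every smooth cubic fourfold $X$ with $\rank A(X)\geq14$ has a rational Fourier--Mukai partner. The same holds when $\rank A(X)=13$, provided $A(X)$ lies outside a finite set of isometry classes of lattices.
\end{theorem}

Thus no invariant of $\Ku(X)$, or of the transcendental Hodge lattice, can show that a cubic of algebraic rank at least $14$ is irrational. Such a cubic, if irrational, contradicts the conjectures of Kuznetsov and of Huybrechts at once. The rank $13$ is the limit of what finitely many Hassett divisors can give: in every rank from $2$ to $12$ there are cubics with an associated $K3$ surface, none of whose partners lies on a prescribed finite set of Hassett divisors (Proposition \ref{p:sharp}).

The first part of Theorem \ref{t:rank} follows from a criterion that applies in much smaller rank. Write $A(X)_{prim}$ for the primitive part of $A(X)$.

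\begin{theorem}\label{t:local}
Let $X$ be a smooth cubic fourfold with $\rank A(X)\geq5$. Suppose that
\begin{enumerate}
\item there are $x,y\in A(X)_{prim}$ with $x^2\equiv0\pmod4$ and $x\cdot y$ odd;
\item for every odd prime $p$ there is $x\in A(X)_{prim}$ with $x^2\equiv2\pmod p$.
\end{enumerate}
Then $X$ has a rational Fourier--Mukai partner $Y\in\calC_8\cup\calC_{24}$.
\end{theorem}

Both conditions hold if the form on $A(X)_{prim}$ has rank at least $4$ modulo $2$ and at least $2$ modulo every odd prime.

\begin{corollary}\label{c:dense}
The cubic fourfolds with a rational Fourier--Mukai partner are dense in the moduli space for the Euclidean topology.
\end{corollary}

To prove Theorem \ref{t:local}, we find a virtual partner with a root and join it to $X$ by a chain of $2$-neighbours in the sense of Kneser \cite{Kne57}. We stop just before the first root appears. The lattice at which we stop belongs to a smooth cubic, and it contains twice the new root, together with a class that pairs oddly with this vector. These are exactly the hypotheses of Hassett's rationality constructions on $\calC_8$ and $\calC_{24}$. The index-two relations between these divisors and $K3$ surfaces of degrees $2$ and $6$ are known \cite{Voi86,Has24}. The new point is that every chain of neighbours leaving the smooth locus has to pass through one of Hassett's rational loci.

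For large discriminant, an averaging argument lets us drop condition (a). This gives Kuznetsov's conjecture up to Fourier--Mukai equivalence.

\begin{theorem}\label{t:iff}
There is a constant $C$ with the following property. Let $X$ be a smooth cubic fourfold with $\rank A(X)\geq7$ and $\det A(X)>C$, such that the form on $A(X)$ has rank at least $4$ modulo every odd prime. Then $X$ has an associated $K3$ surface if and only if it has a rational Fourier--Mukai partner.
\end{theorem}

The ``if'' direction is Gu\'er\'e's theorem, and we prove the converse. Theorems \ref{t:rank} and \ref{t:local} do not depend on \cite{Gue26} or \cite{Sin26}. We do not decide whether $X$ is birational, or even stably birational, to the partners we construct. What Corollary \ref{c:dense} shows is that either rational cubics are dense in moduli, or rationality is not a Fourier--Mukai invariant.

\subsection*{Outline}
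Section \ref{s:Prelim} collects the results on quadratic forms and cubic fourfolds that we use. In Section \ref{s:virtual} we construct a virtual partner with a root. In Section \ref{s:actual} we pass from it to a rational partner, proving Theorem \ref{t:local}, Corollary \ref{c:dense} and the first part of Theorem \ref{t:rank}. Section \ref{s:large} treats large discriminants and completes the proofs of Theorems \ref{t:rank} and \ref{t:iff}. Section \ref{s:examples} contains examples.

\section{Preliminaries}\label{s:Prelim}

\subsection{Lattice theory}\label{ss:lattice}

For a lattice $L$ we write $L_p=L\otimes\bZ_p$ and $D(L)=L^*/L$. The divisibility $\dv_L(v)$ of a nonzero vector is the positive generator of $v\cdot L$. The radical of the form on $L/pL$ has dimension equal to the minimal number of generators of the $p$-part of $D(L)$. If $M$ and $N$ are primitive nondegenerate sublattices of $L$, each the orthogonal complement of the other, then
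\begin{equation}\label{e:det}
|\det M|\leq|\det L|\cdot|\det N|,
\end{equation}
and $D(M)$ and $D(N)$ have isomorphic $p$-parts for $p\nmid\det L$ \cite[\S1]{Nik79}.

A \emph{hyperbolic pair} is a pair $e,f$ with $e^2=f^2=0$ and $e\cdot f=1$. It spans a copy of $U$. For $x$ orthogonal to $e$ and $f$, the Eichler transformation
\[
E(e,x)\colon y\longmapsto y+(y\cdot e)x-(y\cdot x)e-\tfrac12x^2(y\cdot e)e
\]
is an isometry, and $E(ce,x)=E(e,cx)$ for scalars $c$. We write $\rO'$ for the kernel of the spinor norm on $\SO$.

\begin{theorem}\label{t:spin}
Let $W$ be a nondegenerate quadratic space over $\bQ$ of dimension at least $3$, and put $W_p=W\otimes\bQ_p$.
\begin{enumerate}
\item The spinor norm $\SO(W_p)\to\bQ_p^\times/\bQ_p^{\times2}$ is surjective \cite[91:6]{OM63}.
\item If $e,f$ is a hyperbolic pair in $W_2$, then $\rO'(W_2)$ is generated by the $E(e,x)$ and $E(f,x)$ with $x\in\langle e,f\rangle^\perp$ \cite[Ch.~I]{Eic52}.
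\item If $W_2$ is isotropic, then $\rO'(W)$ is dense in the restricted product of the groups $\rO'(W_p)$ over the odd primes $p$ \cite[104:4]{OM63}.
\end{enumerate}
\end{theorem}

\subsection{Cubic fourfolds}\label{ss:cubics}

Let $\eta\in H^4(X,\bZ)$ be the square of the hyperplane class, so that $\eta^2=3$. The unimodular lattice $H^4(X,\bZ)$ contains $\bZ\eta\oplus\eta^\perp$ with index $3$, and
\[
H^4(X,\bZ)_{prim}=\eta^\perp\cong\Lambda:=U^2\oplus E_8^2\oplus A_2 .
\]
The lattice $\Lambda$ is unique in its genus \cite[1.13.3]{Nik79}. We put $A(X)_{prim}=A(X)\cap\eta^\perp$ and $T(X)=A(X)^\perp$. The lattice $A(X)$ is positive definite, $\rank T(X)=23-\rank A(X)$, and $|\det T(X)|=\det A(X)$.

A primitive vector $v\in\Lambda$ of positive square has divisibility $1$ or $3$. Its \emph{discriminant} is $d=3v^2$ in the first case and $d=v^2/3$ in the second, and in both cases $|\det v^\perp|=d$. The cubic $X$ lies in $\calC_d$ if and only if $A(X)_{prim}$ contains a primitive vector of discriminant $d$ \cite[\S3]{Has00}. Suppose that $d$ is \emph{admissible}, that is, not divisible by $4$, by $9$, or by an odd prime $p\equiv2\pmod3$. Then by \cite[Theorem 5.1.3]{Has00}
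\begin{equation}\label{e:admissible}
v^\perp\cong\langle d\rangle\oplus U^2\oplus E_8^2 .
\end{equation}
Up to sign, this is the primitive lattice of a $K3$ surface of degree $d$.

Let $L\cong\Lambda$ carry a polarised Hodge structure with the Hodge numbers of $H^4(X,\bZ)_{prim}$. A \emph{short root} of $L$ is a Hodge class $v\in L$ with $v^2=2$. A \emph{long root} is a Hodge class with $v^2=6$ and $\dv_L(v)=3$. These are the Hodge classes of discriminants $6$ and $2$.

\begin{theorem}[{\cite[Theorem 1.1]{Laz10}, \cite{Loo09}}]\label{t:period}
There is a smooth cubic fourfold $Y$ with a Hodge isometry $H^4(Y,\bZ)_{prim}\cong L$ if and only if $L$ has no root.
\end{theorem}

\subsection{Fourier--Mukai partners}\label{ss:FM}

The Addington--Thomas lattice $\tH(X)$ is an even unimodular Hodge lattice of rank $24$. We give it the sign of the Mukai pairing. Its algebraic part then contains $A_2$, and its transcendental part is $T(X)$ up to sign and Tate twist \cite{AT14}. A Fourier--Mukai equivalence of Kuznetsov components induces a Hodge isometry of these lattices \cite[Proposition 3.4]{Huy17}, hence of transcendental lattices. For a projective $K3$ surface $S$, we write $T(S)(-1)$ for its transcendental lattice with the sign reversed and the weight raised by $2$. The next lemma is well known.

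\begin{lemma}\label{l:FM}
If a smooth cubic fourfold $Y$ admits a Hodge isometry $T(Y)\cong T(S)(-1)$, then $\Ku(Y)\simeq D^b(S)$.
\end{lemma}

\begin{proof}
The complement of $T(S)$ in the Mukai lattice $\tH(S)$ contains $U$. By \cite[1.14.4]{Nik79}, the isometry therefore extends to a Hodge isometry $\tH(Y)\cong\tH(S)$. Hence $\Ku(Y)\simeq D^b(S')$ for a $K3$ surface $S'$ \cite[Corollary 1.7]{BLM21}. Since $\tH(S')\cong\tH(S)$, we have $D^b(S')\simeq D^b(S)$ \cite{Orl97}.
\end{proof}

In particular, if $X$ has an associated $K3$ surface, then every smooth cubic $Y$ with $T(Y)\cong T(X)$ is a Fourier--Mukai partner of $X$. A cubic has an associated $K3$ surface if and only if it lies in $\calC_d$ for an admissible $d$ \cite{AT14,BLM21}.

\subsection{Rational cubic fourfolds}\label{ss:rational}

\begin{theorem}\label{t:known}
A smooth cubic fourfold $Y$ is rational in each of the following cases.
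\begin{enumerate}
\item $Y$ contains a plane $P$, and $(\eta-P)\cdot M$ is odd for some $M\in A(Y)$ \cite[Theorem 3.1]{Has99}.
\item $A(Y)$ contains a saturated sublattice with basis $\eta,\Sigma,M$, where $\eta\cdot\Sigma=6$, $\Sigma^2=20$ and $\Sigma\cdot M$ is odd \cite[Theorem 2.1 and Corollary 2.2]{Has24}.
\item $Y\in\calC_{14}\cup\calC_{26}\cup\calC_{38}$ \cite{BD85,RS19,KT19}.
\item $Y\in\calC_8$ and $Y$ has an associated $K3$ surface \cite[Theorem 1.1]{Sin26}.
\end{enumerate}
\end{theorem}

We restate the first two cases in terms of primitive cohomology.

\begin{lemma}\label{l:rational}
Let $Y$ be a smooth cubic fourfold, put $L=H^4(Y,\bZ)_{prim}$, and let $w,m\in A(Y)_{prim}$ with $w\cdot m$ odd. If $w^2=8$, then $Y$ is rational and lies in $\calC_{24}$. If $w^2=24$ and $w\cdot L\subset3\bZ$, then $Y$ is rational and lies in $\calC_8$.
\end{lemma}

\begin{proof}
Suppose $w^2=8$. The lattice $\langle\eta,w\rangle$ has determinant $24$, so it has index $1$ or $2$ in its saturation. If $(a\eta+bw)/2$ is integral, then pairing with $\eta$ and with $m$ shows that $a$ and $b$ are even. So $\langle\eta,w\rangle$ is saturated. The class $\Sigma=2\eta+w$ satisfies $\eta\cdot\Sigma=6$ and $\Sigma^2=20$. It pairs evenly with $\langle\eta,\Sigma\rangle$ and oddly with $m$. Hence the saturation of $\langle\eta,\Sigma,m\rangle$ has a basis $\eta,\Sigma,M$ with $\Sigma\cdot M$ odd, and Theorem \ref{t:known}(b) applies.

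In the second case $w/3\in L^*$ has square $8/3$, so it generates $D(L)\cong\bZ/3$. After changing the sign of $w$ if necessary, the class $P=(\eta+w)/3$ is therefore integral. It satisfies $P\cdot\eta=1$ and $P^2=3$, so it is the class of a plane \cite[\S3]{Voi86}. As $(\eta-P)\cdot m=-(w\cdot m)/3$ is odd, Theorem \ref{t:known}(a) applies.
\end{proof}

\section{Virtual partners with a root}\label{s:virtual}

Let $X$ be a smooth cubic fourfold, put $T=T(X)$, and fix a primitive embedding $T\subset\Lambda$. Let $K=T^\perp$ and $W=K\otimes\bQ$. We extend the Hodge structure of $T$ to $\Lambda\otimes\bQ$ by giving $W$ type $(2,2)$. We extend isometries of $W_p$ to $\Lambda\otimes\bQ_p$ by the identity on $T$.

\begin{definition}\label{d:virtual}
Let $g=(g_p)$ be a family of isometries $g_p\in\rO(W_p)$, almost all trivial. We denote by $g\Lambda$ the lattice in $\Lambda\otimes\bQ$ with $(g\Lambda)_p=g_p\Lambda_p$ for all $p$, and we call it a \textbf{virtual partner}. An element of $\rO(W_2)$ is regarded as a family that is trivial at the odd primes.
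\end{definition}

The term is adapted from \cite{BBM25}, where short roots are excluded by definition. Here we allow them.

\begin{lemma}\label{l:virtual}
A virtual partner $L=g\Lambda$ is isometric to $\Lambda$. It satisfies $L\cap(T\otimes\bQ)=T$, and its lattice of Hodge classes is $L\cap W=gK$. If $L$ has no root, then $L\cong H^4(Y,\bZ)_{prim}$ for a smooth cubic $Y$ with $T(Y)\cong T(X)$.
\end{lemma}

\begin{proof}
The lattice $L$ lies in the genus of $\Lambda$, so $L\cong\Lambda$. The two intersections can be computed one prime at a time, and $g_p$ preserves $W_p$ and fixes $T$ pointwise. The last statement is Theorem \ref{t:period}.
\end{proof}

For the rest of this section and in Section \ref{s:actual}, we identify $\Lambda$ with $H^4(X,\bZ)_{prim}$. Thus $K=A(X)_{prim}$, and $\Lambda$ has no root.

\begin{lemma}\label{l:hensel}
Under the hypotheses of Theorem \ref{t:local}, the lattice $K_2$ contains a hyperbolic pair, and every $K_p$ contains a vector of square $2$.
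\end{lemma}

\begin{proof}
Take $x,y$ as in (a). The polynomial $\frac12(x+sy)^2\in\bZ[s]$ has even value and odd derivative at $s=0$. By Hensel's lemma there is $s\in2\bZ_2$ such that $e=x+sy$ is isotropic. Then $e\cdot y$ is a unit. Rescale $y$ so that $e\cdot y=1$, and put $f=y-\frac12y^2e$. The pair $e,f$ is hyperbolic, and $(e+f)^2=2$. For odd $p$ and $x$ as in (b), the unit $x^2/2$ is a square in $\bZ_p$, so a multiple of $x$ has square $2$.
\end{proof}

\begin{proposition}\label{p:root}
Under the hypotheses of Theorem \ref{t:local}, there is $h\in\rO'(W_2)$ such that $h\Lambda$ has a short root. Moreover, $X$ has an associated $K3$ surface.
\end{proposition}

\begin{proof}
The space $W$ is positive definite and represents $2$ over every $\bQ_p$. By the Hasse--Minkowski theorem there is $v\in W$ with $v^2=2$. For almost all $p$ we have $v\in K_p$, and for these we put $g_p=1$. For each remaining $p$, choose $v_p\in K_p$ of square $2$. Witt's theorem gives $g_p\in\rO(W_p)$ with $g_pv_p=v$. The complement $v^\perp\subset W$ has dimension at least $3$. By Theorem \ref{t:spin}(a), we may therefore compose $g_p$ with an isometry fixing $v$ to arrange that $g_p\in\rO'(W_p)$. By construction, $v\in g\Lambda$.

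Since $W_2$ is isotropic, Theorem \ref{t:spin}(c) gives $\gamma\in\rO'(W)$ with $\gamma\Lambda_p=g_p\Lambda_p$ for all odd $p$. Put $h=\gamma^{-1}g_2\in\rO'(W_2)$. Then $h\Lambda=\gamma^{-1}(g\Lambda)$, and this lattice contains the short root $\gamma^{-1}v$.

Finally, $T$ is a primitive sublattice of the complement of this root in $h\Lambda$. By \eqref{e:admissible} with $d=6$, it embeds primitively, up to sign, in the primitive lattice of a $K3$ surface of degree $6$. The surjectivity of the period map gives a projective $K3$ surface $S$ with $T\cong T(S)(-1)$, and Lemma \ref{l:FM} applies.
\end{proof}

\section{From virtual to rational partners}\label{s:actual}

We now break the passage from $\Lambda$ to $h\Lambda$ into elementary steps, and examine the step at which a root first appears.

\begin{definition}\label{d:neighbour}
Let $L$ be a virtual partner and let $e,f$ be a hyperbolic pair in $(L\cap W)_2$. Let $a_{e,f}\in\rO(W_2)$ be given by
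\[
e\longmapsto\tfrac12e,\qquad f\longmapsto2f,
\]
and by the identity on $\langle e,f\rangle^\perp$. We call the virtual partner $a_{e,f}L$ a \textbf{neighbour} of $L$.
\end{definition}

The next statement is a version of Kneser's theorem on neighbours \cite{Kne57}. We include the proof because $K$ may have even determinant, and because we must keep track of the gluing to $T$.

\begin{proposition}\label{p:chain}
Suppose that $K_2$ contains a hyperbolic pair, and let $h\in\rO'(W_2)$. Then there is a chain $\Lambda=L^0,L^1,\dots,L^n=h\Lambda$ in which each $L^{i+1}$ is a neighbour of $L^i$.
\end{proposition}

\begin{proof}
Fix a hyperbolic pair $e,f\in K_2$ and put $a=a_{e,f}$, so that $a^{-1}=a_{f,e}$. Let $\Gamma\subset\rO(W_2)$ be the group generated by $a$ and by the stabiliser of $\Lambda_2$.

If $x\in K_2$ is orthogonal to $e$ and $f$, then $E(e,x)$ and $E(f,x)$ stabilise $\Lambda_2$, because $\Lambda$ is even. Moreover,
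\[
a^kE(e,x)a^{-k}=E(e,2^{-k}x),\qquad a^{-k}E(f,x)a^k=E(f,2^{-k}x).
\]
So $\Gamma$ contains all the generators in Theorem \ref{t:spin}(b), and therefore contains $h$.

Write $h=s_1\cdots s_k$, where each $s_j$ stabilises $\Lambda_2$ or equals $a^{\pm1}$. Put $h_0=1$ and $h_j=s_1\cdots s_j$. If $s_{j+1}$ stabilises $\Lambda_2$, then $h_{j+1}\Lambda=h_j\Lambda$. If $s_{j+1}=a$, then
\[
h_{j+1}\Lambda=a_{h_je,\,h_jf}(h_j\Lambda),
\]
which is a neighbour of $h_j\Lambda$. The case $s_{j+1}=a^{-1}$ is the same, with $e$ and $f$ exchanged.
\end{proof}

\begin{proposition}\label{p:last}
Let $L$ be a virtual partner without roots, and let $Y$ be the corresponding smooth cubic fourfold. If some neighbour of $L$ has a root, then $Y$ is rational and lies in $\calC_8\cup\calC_{24}$.
\end{proposition}

\begin{proof}
Let $v$ be a root of $L'=a_{e,f}L$. We have $L'_p=L_p$ for odd $p$. At the prime $2$ there are orthogonal decompositions
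\[
L_2=\langle e,f\rangle\oplus R,\qquad L'_2=\langle\tfrac12e,2f\rangle\oplus R.
\]
Write $v=\frac12\alpha e+2\beta f+r$ with $\alpha,\beta\in\bZ_2$ and $r\in R$.

If $\alpha$ were even, then $v$ would lie in $L$. It would be a root of $L$, because the divisibility condition for a long root depends only on $L_3=L'_3$. Hence $\alpha$ is odd. The vector $w=2v$ then lies in $L\cap W=A(Y)_{prim}$, and $w\cdot f=\alpha$ is odd. Choose $m\in L\cap W$ congruent to $f$ modulo $2$. Then $w\cdot m$ is odd.

If $v$ is short, then $w^2=8$. If $v$ is long, then $w^2=24$ and $w\cdot L\subset3\bZ$. In both cases Lemma \ref{l:rational} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Take $h$ as in Proposition \ref{p:root} and a chain $L^0,\dots,L^n$ as in Proposition \ref{p:chain}. The lattice $L^0$ has no root, and $L^n$ has one. So for some $i$ the lattice $L^i$ has no root while $L^{i+1}$ has a root, which may be short or long. By Proposition \ref{p:last}, the cubic $Y$ corresponding to $L^i$ is rational and lies in $\calC_8\cup\calC_{24}$. We have $T(Y)\cong T(X)$, and $X$ has an associated $K3$ surface. By Lemma \ref{l:FM}, $Y$ is a Fourier--Mukai partner of $X$.
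\end{proof}

In large rank the hypotheses are automatic. This gives the first part of Theorem \ref{t:rank}.

\begin{proposition}\label{p:automatic}
The hypotheses of Theorem \ref{t:local} hold if $\rank A(X)\geq14$. They also hold if $\rank A(X)=13$ and some class in $T(X)$ has square not divisible by $4$.
\end{proposition}

\begin{proof}
Put $t=\rank T\leq10$. For a prime $p$, let $V$ be the quotient of $\Lambda/p\Lambda$ by its radical, and let $\overline K,\overline T\subset V$ be the images of $K$ and $T$. We have $\dim V=22$ for $p\neq3$ and $\dim V=21$ for $p=3$. Since $\overline K$ has codimension at most $t$, the form on $\overline K$ has rank at least $\dim V-2t$.

Let $p$ be odd. A form of rank at least $2$ over $\bF_p$ represents $2$. This proves (b) unless $p=3$, $t=10$ and the form on $\overline K$ has rank $1$. In that case $V\cong U^{10}\oplus\langle2\rangle$ and $\dim\overline K\geq11$. The radical $R$ of $\overline K$ then has dimension at least $10$, so it is a maximal isotropic subspace of $V$, and $\overline K=R^\perp$. Thus $\overline K/R\cong\langle2\rangle$, and (b) holds here too.

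Let $p=2$, and put $q(x)=\frac12x^2\bmod2$. Condition (a) says that $q$ has a zero in $\overline K$ outside the radical of the bilinear form. This is true when the bilinear form on $\overline K$ has rank at least $4$, and in particular when $t\leq9$. Otherwise, the form being alternating, we have $t=10$ and the rank is $2$. The radical of $\overline K$ then has dimension $10$ and lies in $\overline K^\perp=\overline T$, so it equals $\overline T$. By hypothesis it contains a vector $z$ with $q(z)=1$. For any $x\in\overline K$ outside the radical, one of $x$ and $x+z$ is the required zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dense}]
We use the fact that, in any coset of $n\Lambda$ in $\Lambda$, the directions of the vectors are dense among all directions in $\Lambda\otimes\bR$. Let $\Pi\subset\Lambda\otimes\bR$ be the oriented negative definite plane given by the period of a smooth cubic. Choose independent vectors $u_1,\dots,u_4\in\Pi^\perp$ and a hyperbolic pair $e,f\in\Lambda$.

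Choose $x_1\equiv e$ and $x_2\equiv f$ modulo $2\Lambda$, with directions close to those of $u_1$ and $u_2$. Then $x_1^2\equiv0\pmod4$, the product $x_1\cdot x_2$ is odd, and the Gram determinant $\Delta$ of $x_1,x_2$ is odd. Next choose $x_3\equiv e$ and $x_4\equiv f$ modulo $\Delta\Lambda$, with directions close to those of $u_3$ and $u_4$. Modulo any odd prime, one of the planes $\langle x_1,x_2\rangle$ and $\langle x_3,x_4\rangle$ is nondegenerate.

The orthogonal projection of $\Pi$ to $\langle x_1,\dots,x_4\rangle^\perp$ is close to $\Pi$. As the period map is an open immersion \cite{Voi86}, it is the period of a nearby smooth cubic. The classes $x_i$ are algebraic on that cubic, so Theorem \ref{t:local} applies to it.
\end{proof}

\section{Large discriminant}\label{s:large}

When $\det A(X)$ is large, roots can be avoided directly. The next lemma is the usual averaging argument, as in the theorem of Conway and Thompson \cite[II.9.5]{MH73}.

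\begin{lemma}\label{l:siegel}
Fix $n\geq4$ and $B>0$. Every genus of positive definite integral lattices of rank $n$ and sufficiently large determinant contains a lattice with no nonzero vector of square at most $B$.
\end{lemma}

\begin{proof}
Let $N$ be a lattice in the genus, put $\Delta=\det N$, and fix $1\leq m\leq B$. By Siegel's formula \cite[Theorem 6.8.1]{Kit93}, the weighted average over the genus of the number of vectors of square $m$ is
\[
c_n\,m^{n/2-1}\Delta^{-1/2}\prod_p\alpha_p,\qquad
\alpha_p=\lim_{k\to\infty}\frac{\#\{x\in N/p^kN: x^2\equiv m\bmod p^k\}}{p^{k(n-1)}},
\]
where $c_n$ depends only on $n$. For $p\nmid2m\Delta$ we have $\alpha_p\leq1+p^{-2}$.

For any $p$, scaling shows that the residues $mu^2$, with $u\in\bZ_p^\times$, are all represented equally often modulo $p^k$. There are at least $p^k/8m$ such residues, so $\alpha_p\leq8m$. The average is therefore at most a constant times $(8m)^{\omega(\Delta)}\Delta^{-1/2}$, where $\omega(\Delta)$ is the number of distinct primes dividing $\Delta$. This tends to $0$ as $\Delta\to\infty$. For large $\Delta$ the sum of these averages over $m\leq B$ is less than $1$, which proves the lemma.
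\end{proof}

\begin{proposition}\label{p:large}
There is a constant $C$ with the following property. Let $X$ be a smooth cubic fourfold with $\rank A(X)\geq6$ and $\det A(X)>C$. Suppose that $T(X)$ has a primitive embedding into $\Lambda$ that is orthogonal to a primitive vector $v$ of discriminant $d\in\{8,14,26,38\}$. Then there is a smooth cubic $Y\in\calC_d$ with $T(Y)\cong T(X)$.
\end{proposition}

\begin{proof}
We use the notation of Definition \ref{d:virtual} for the given embedding. Here $v^2=3d\leq114$. The lattice $N=K\cap v^\perp$ is positive definite, of rank between $4$ and $19$. By \eqref{e:det}, applied inside $v^\perp$, we have $\det N\geq\det A(X)/d$. If $C$ is large, Lemma \ref{l:siegel} gives a lattice in the genus of $N$ with no nonzero vector of square at most $6\cdot114^2$. It is isometric to $gN$ for a family of isometries $g_p$ of $N\otimes\bQ_p$. We extend these to $W_p$ by fixing $v$, and put $L=g\Lambda$. Then $v$ is a primitive vector of discriminant $d$ in $L$, and $L\cap W\cap v^\perp=gN$.

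Suppose that $\delta$ is a root of $L$. It is not proportional to $v$, since both are primitive and their squares differ. So $v^2\delta-(\delta\cdot v)v$ is a nonzero vector of $gN$ of square at most $6\cdot114^2$, a contradiction. Thus $L$ has no root, and Lemma \ref{l:virtual} gives $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
For $\rank A(X)\geq14$, combine Proposition \ref{p:automatic} with Theorem \ref{t:local}. Let $\rank A(X)=13$. Then $T(X)$ is even of signature $(8,2)$, so it embeds primitively in $U^2\oplus E_8^2$ \cite[1.12.4]{Nik79}. By \eqref{e:admissible}, it embeds primitively in the complement of a vector of discriminant $14$. If $\det A(X)>C$, Proposition \ref{p:large} gives a smooth $Y\in\calC_{14}$ with $T(Y)\cong T(X)$. This cubic is rational and has an associated $K3$ surface, so it is a partner of $X$ by Lemma \ref{l:FM}. There are only finitely many lattices of rank $13$ and determinant at most $C$.
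\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
A rational smooth cubic $Y$ satisfies $T(Y)\cong T(S)(-1)$ for a projective $K3$ surface $S$, by \cite{Gue26}; see also \cite[\S3.5]{Sin26}. With Lemma \ref{l:FM}, this proves one direction.

Conversely, let $\Ku(X)\simeq D^b(S)$, and let $N$ be the N\'eron--Severi lattice of $S$. It is indefinite of rank $\rank A(X)-1\geq6$. We claim that $N$ represents one of $2$, $14$, $26$ and $38$.

The groups $D(N)$, $D(T(X))$ and $D(A(X))$ are isomorphic. So the form on $N$ has rank at least $3$ modulo every odd prime $p$. Hence $N_p$ contains a hyperbolic pair and represents every integer.

For the prime $2$, recall that the algebraic part $U\oplus N$ of $\tH(X)$ contains $A_2$. Suppose that all squares in $N$ were divisible by $4$. Then every vector of square $2$ in $U\oplus N$ would project to $e+f$ in $U/2U$, where $e,f$ is the standard basis of $U$. This is impossible, since $A_2$ contains three such vectors with sum zero. So there is $x\in N$ with $x^2/2$ odd. The numbers $1,7,13,19$ cover all odd residues modulo $8$. Hence a $\bZ_2$-multiple of $x$ has square $d\in\{2,14,26,38\}$.

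An indefinite lattice of rank at least $4$ represents every nonzero integer that it represents locally \cite[Ch.~9, Theorem 1.5]{Cas78}. So $N$ contains a vector of square $d$, as claimed. This vector is primitive because $d$ is squarefree. By \eqref{e:admissible}, we obtain a primitive embedding $T(X)\subset\Lambda$ orthogonal to a primitive vector $v$ of discriminant $d$.

If $d=2$, we modify the embedding. In this case $v^2=6$ and $\dv_\Lambda(v)=3$. In the notation of Definition \ref{d:virtual}, the lattice $K\cap v^\perp$ has rank at least $5$, so $(K\cap v^\perp)_2$ contains a primitive isotropic vector $y$. The vector $2v+y$ is primitive in $\Lambda_2$ and has square $24$. By Witt's theorem there is $g\in\rO(W_2)$ with $g(2v+y)=2v$. In $g\Lambda\cong\Lambda$, the vector $2v$ is then primitive, of square $24$ and divisibility $3$. It has discriminant $8$ and is orthogonal to the primitive sublattice $T(X)$.

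In every case, Proposition \ref{p:large} gives a smooth cubic $Y$ in $\calC_8$, $\calC_{14}$, $\calC_{26}$ or $\calC_{38}$ with $T(Y)\cong T(X)$. By Lemma \ref{l:FM}, we have $\Ku(Y)\simeq D^b(S)\simeq\Ku(X)$. By Theorem \ref{t:known}(c) and (d), $Y$ is rational.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{The bound on the rank}

Without a hypothesis at the odd primes, the results above cannot be extended below rank $13$ by rationality constructions confined to finitely many Hassett divisors.

\begin{proposition}\label{p:sharp}
Let $2\leq k\leq12$, and let $p\equiv1\pmod3$ be prime. There is a smooth cubic fourfold $X$ with $\rank A(X)=k$ and with an associated $K3$ surface, such that no Fourier--Mukai partner of $X$ lies on a divisor $\calC_d$ with $p\nmid d$.
\end{proposition}

\begin{proof}
Put $r=k-1\leq11$. Since $-3$ is a square modulo $p$, the space $\Lambda/p\Lambda$ is a sum of $11$ hyperbolic planes. Let $v\in\Lambda$ be a primitive vector of discriminant $2p$. As $v^2=6p$, its reduction modulo $p$ extends to a basis of a totally isotropic subspace of dimension $r$. As in the proof of Corollary \ref{c:dense}, we can lift the other basis vectors so that, together with $v$, they span a positive definite lattice. Let $K$ be its saturation. Its reduction modulo $p$ is the chosen subspace. So all products in $K$ are divisible by $p\geq7$, and $K$ has no vector of square $2$ or $6$.

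By Theorem \ref{t:period}, a very general period orthogonal to $K$ gives a smooth cubic $X$ with $A(X)_{prim}=K$. It lies in $\calC_{2p}$, so it has an associated $K3$ surface.

Let $Y$ be a partner of $X$. The $p$-parts of the discriminant groups of $A(Y)_{prim}$, of $T(Y)\cong T(X)$ and of $K$ are isomorphic, and the last of these needs $r$ generators. Since $A(Y)_{prim}$ has rank $r$, its form vanishes modulo $p$. Hence all of its primitive vectors have discriminant divisible by $p$.
\end{proof}

\subsection{Cubics with symplectic automorphisms}

The two families studied in \cite{BBM25} lie on opposite sides of Theorem \ref{t:local}.

A very general cubic with a symplectic involution has $A(X)_{prim}\cong E_8(2)$. This lattice satisfies condition (b) but not condition (a). All of its primitive vectors have discriminant divisible by $4$, so $X$ has no associated $K3$ surface. By \cite{Gue26}, neither $X$ nor any of its $1120$ nontrivial partners is rational. So condition (a) cannot be omitted.

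For the automorphism of order $3$ of type $\phi_3^6$, the primitive algebraic lattices of the $624$ partners are the Coxeter--Todd lattice and a second lattice $K_{mystery}$. Both have rank $12$, and their discriminant groups are $(\bZ/3)^6$ and $(\bZ/3)^8$, so both satisfy (a) and (b). Here the conclusion of Theorem \ref{t:local} can be checked directly. Let $b_1,\dots,b_{12}$ be the basis in which the Gram matrix is given in \cite[\S6]{BBM25}. Take $(w,m)=(b_2+b_3,b_1)$ in the first lattice and $(w,m)=(b_1+b_3,b_9)$ in the second. Then $w^2=8$, and $w\cdot m$ equals $-1$ and $-3$ respectively. By Lemma \ref{l:rational}, all $624$ partners lie on Hassett's rational loci in $\calC_{24}$.

\end{document}
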